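# Constant Subsidies for Almost All Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

Envy among agents who share indivisible goods can be removed by paying them subsidies. Suppose that $n$ agents have monotone valuations and that a good adds at most one dollar to any bundle. It is known that $O(\log n)$ dollars per agent suffice, and it is open whether a constant does. We prove that a constant suffices for almost all agents. For every $\varepsilon\in(0,1)$, all goods can be allocated in polynomial time so that nobody is envious and at most $\varepsilon n$ agents are paid more than $14+5\log_2(1/\varepsilon)$. Half of the agents can be kept below three dollars, and so can all but $\sqrt{2m}+1$ agents, where $m$ is the number of goods. We also obtain a total subsidy of $O(n\log(2+\omega))$, where $\omega$ is the optimal welfare per agent. The exceptional agents may be paid large amounts, so we do not settle whether a constant suffices for every agent.

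## 1 Introduction

How much money does it take to stop the recipients of indivisible goods from envying one another? Halpern and Shah (2019) studied this question in a model where an outside party pays each agent a nonnegative *subsidy*. Valuations are scaled so that adding a good to a bundle raises its value by at most one dollar. If there is a single good and everyone values it at one dollar, then all agents but one must be paid a dollar.

Brustle et al. (2020) showed that this example is the worst case for additive valuations. For general monotone valuations, they obtained a bound of $2(n-1)$ per agent. Kawase et al. (2024) lowered this to $n-3/2$ for $n\ge3$, and Dupré la Tour and Suzuki (2026) lowered it to $O(\sqrt{n\log n})$. The best bound to date is $2+5\log_2 n$, due to Dupré la Tour, Mackenzie and Suzuki (2026), who leave open whether a constant suffices.

As far as we know, no bound of order smaller than $\log n$ was available even for the median subsidy. The reason is that envy travels along chains. Paying one agent may force us to pay the agent who now envies her, then a third agent, and so on. In the analysis of the logarithmic algorithm, a constant fraction of the subsidies may rise each time the number of unallocated goods is halved. Must the typical agent's subsidy really grow with $n$?

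### 1.1 Overview of Results

We show that it need not. Throughout the paper, every good is allocated, envy-freeness is exact for every agent, and all algorithms are deterministic and run in polynomial time.

In Section 2, we show that empty bundles can absorb leftover goods. If an envy-free partial allocation has $q$ empty bundles and at most $q$ unallocated goods, then it can be completed at a constant extra cost per agent, however large $q$ is.

In Section 3, we prove our main result: all but $\varepsilon n$ agents can be paid $O(1+\log(1/\varepsilon))$, and half of the agents can be paid less than three dollars. The worst-case median subsidy therefore lies between one and three. For the proof, we run the procedure of Dupré la Tour, Mackenzie and Suzuki with a small fraction of the bundles kept empty. We stop it after $O(1+\log(1/\varepsilon))$ halvings and let the empty bundles absorb what remains.

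In Section 4, we show that all but $\sqrt{2m}+1$ agents can be paid less than three dollars. For $m=o(n^2)$, an absolute constant thus suffices for all but $o(n)$ agents.

In Section 5, we bound the total subsidy by $O(n\log(2+\omega))$, where $n\omega$ is the optimal utilitarian welfare. This improves on $O(n\log n)$ whenever $\omega=n^{o(1)}$, for any number of goods. It also gives a total of $O(n\log(2+T))$ when the goods come in $T$ types.

These results fall short of resolving the open problem. We do not improve the worst-case bound on the largest subsidy, or the worst-case bound on the total subsidy as a function of $n$ alone.

### 1.2 Related Work

Envy-free division with money was first studied for agents who receive one object each (Alkan et al., 1991). It rests on the duality theory of the assignment problem (Shapley and Shubik, 1971).

For bundles of goods, one dollar per agent is known to suffice in several special cases. These include matroid-rank valuations (Goko et al., 2024), valuations with marginals in $\{0,1\}$ (Barman et al., 2022), and additive mixtures of goods and chores (Lu et al., 2026). Dupré la Tour and Fujii (2025) obtained a subquadratic total subsidy for non-additive valuations when $n$ is a prime power. Liu et al. (2024) survey the area.

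The closest work is that of Dupré la Tour, Mackenzie and Suzuki (2026), henceforth DMS. The exchange step in Lemma 3.2, the selection result in Lemma 3.3, and the use of doubling weights are theirs. Cycles of exchanges that consume distinct unallocated goods appeared earlier in the work of Chaudhury et al. (2021). Our contributions are the use of empty bundles as absorbers, the bundle-dissolving step of Section 4, and the resulting bounds. Setting aside a structure that later takes in a small remainder is the idea behind the absorbing method in combinatorics (Rödl et al., 2006).

## 2 Empty Bundles

There is a set $[n]=\{1,\dots,n\}$ of agents and a set $M$ of $m\ge1$ goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$ and
$$0\le v_i(S\cup\{g\})-v_i(S)\le 1\qquad\text{for all } S\subseteq M,\ g\in M.$$
Algorithms access the valuations through value queries, and arithmetic operations take unit time. Logarithms have base $2$.

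A *package* is a pair $(S,t)$ with $S\subseteq M$ and $t\ge0$. Its utility for agent $i$ is $v_i(S)+t$.

**Definition 2.1.** A *state* consists of packages $(B_1,p_1),\dots,(B_n,p_n)$ with pairwise disjoint bundles, together with a bijection $\sigma:[n]\to[n]$. We call $j$ the *label* of $(B_j,p_j)$ and agent $\sigma(j)$ its *owner*. The state is *envy-free* if
$$v_{\sigma(j)}(B_j)+p_j\ge v_{\sigma(j)}(B_l)+p_l\qquad\text{for all } j,l\in[n].$$
The *pool* is the set of goods that lie in no bundle. An *outcome* is a state whose pool is empty.

Suppose that an envy-free state has an empty bundle, with subsidy $p_0$. Its owner envies nobody, so $p_0\ge p_j$ for all $j$. In particular, all empty bundles carry the same subsidy.

We will use linear programming duality for the assignment problem (Shapley and Shubik, 1971). For a real $n\times n$ matrix $(a_{ij})$, define
$$\Phi(\delta)=\sum_{i\in[n]}\max_{j\in[n]}(a_{ij}+\delta_j)-\sum_{j\in[n]}\delta_j\qquad(\delta\in\mathbb R^n).$$
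The minimum of $\Phi$ is attained and equals the maximum weight of a perfect matching. Consequently, for every minimizer $\delta$, a maximum-weight matching assigns to each $i$ an index $j$ that maximizes $a_{ij}+\delta_j$. A minimizer and such a matching can be computed in polynomial time.

**Lemma 2.2.** *Consider an envy-free state with subsidies $p_1,\dots,p_n$, at least $q$ empty bundles, and at most $q$ goods in the pool. Place the goods of the pool in distinct empty bundles. Then one can compute in polynomial time owners and subsidies $p'_1,\dots,p'_n$ for the resulting bundles such that the outcome is envy-free and*
$$p'_j\le\max\{p_j,1\}+1\qquad\text{for all } j\in[n].$$

*Proof.* We may assume that the pool is nonempty. Let $p_0$ be the subsidy of the empty bundles. If $p_0<1$, add $1-p_0$ to every subsidy, after which all subsidies are at most $1$. It therefore suffices to prove that $p'_j\le p_j+1$ under the assumption $p_0\ge1$.

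Let $u_i$ be the utility of agent $i$ in the given state. Let $F$ be the set of labels that receive a good, and let $B'_1,\dots,B'_n$ be the new bundles. Put $\tilde p_j=p_0-1$ for $j\in F$ and $\tilde p_j=p_j$ otherwise, and define
$$a_{ij}=v_i(B'_j)+\tilde p_j-u_i.$$
This matrix has three properties.

1. $a_{ij}\le0$ for all $i,j$. For $j\notin F$, this is envy-freeness. For $j\in F$, it follows from $v_i(B'_j)\le1$ and $p_0\le u_i$.
2. $a_{\sigma(j),j}=0$ for all $j\notin F$.
3. $a_{\sigma(j),l}\ge-1$ for all $j,l\in F$, because $u_{\sigma(j)}=p_0$.

Let $\delta$ minimize $\Phi$. Adding a constant to every coordinate does not change $\Phi$, so we may assume that $\max_{l\in F}\delta_l=1$. Let $\tau(x)=\max\{0,\min\{1,x\}\}$ and $\delta'_j=\tau(\delta_j)$. We claim that $\delta'$ also minimizes $\Phi$.

Write $y_i=\max_j(a_{ij}+\delta_j)$. Since $\tau$ is nondecreasing and $1$-Lipschitz, the first property gives
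$$a_{ij}+\delta'_j\le\tau(a_{ij}+\delta_j)\le\tau(y_i).$$
With $\psi(x)=x-\tau(x)$, it follows that
$$\Phi(\delta)-\Phi(\delta')\ge\sum_{j\in[n]}\bigl(\psi(y_{\sigma(j)})-\psi(\delta_j)\bigr).$$
The function $\psi$ is nondecreasing and vanishes on $[0,1]$. For $j\notin F$, the second property gives $y_{\sigma(j)}\ge\delta_j$, so the $j$th term is nonnegative. For $j\in F$, the third property gives
$$y_{\sigma(j)}\ge\max_{l\in F}\delta_l-1=0,$$
while $\delta_j\le1$. Hence $\psi(y_{\sigma(j)})\ge0\ge\psi(\delta_j)$, and the term is again nonnegative. This proves the claim.

Set $p'_j=\tilde p_j+\delta'_j$, which lies in $[0,p_j+1]$. A maximum-weight matching gives each agent $i$ a label that maximizes
$$a_{ij}+\delta'_j=v_i(B'_j)+p'_j-u_i,$$
so the outcome is envy-free. ∎

Changing $q$ arbitrary bundles by one good each can create a chain along which envy adds up to order $q$. The third property above prevents this here. Each affected owner is within one dollar of *every* changed package, and not just her own.

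## 3 Any Number of Goods

We now state our main result.

**Theorem 3.1.** *For agents with monotone valuations, each of the following can be computed in polynomial time:*

*(i) for any given $\varepsilon\in(0,1)$, an envy-free outcome in which at most $\varepsilon n$ agents receive more than $14+5\log(1/\varepsilon)$;*

*(ii) an envy-free outcome in which at least half of the agents receive less than $3$.*

The proof keeps $q$ bundles empty while shrinking the pool to at most $q$ goods, and then applies Lemma 2.2. We first describe the two tools of DMS that we use to shrink the pool.

Fix an envy-free state. An *offer* is a package that no agent strictly prefers to her own. For a label $x$ with $p_x\ge1$ and a good $g$ in the pool, the package
$$Q_{x,g}=(B_x\cup\{g\},\,p_x-1)$$
is an offer, since marginal values are at most $1$.

Given a finite collection of offers, form a directed graph whose vertices are the $n$ labels and the offers. There is an arc from each label $j$ to every other vertex $D$. Its length $\ell(j,D)\ge0$ is the utility that agent $\sigma(j)$ would lose by switching to $D$. Offers have no outgoing arcs. Let $d$ denote shortest-path distance in this graph. Monotonicity gives
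$$d(x,Q_{x,g})\le\ell(x,Q_{x,g})\le1.\tag{1}$$

For a nonempty set $Y$ of labels, the *head* of a vertex $D$ is the label $y\in Y$ that minimizes the pair $(d(y,D),y)$ lexicographically. Define
$$\delta_Y(D)=\min\Bigl\{1,\ \min_{y\in Y}d(y,D)\Bigr\}.$$
Note that $\delta_Y$ vanishes on $Y$.

The next lemma is the exchange argument of DMS. We include a proof because Section 4 applies it to a path of exchanges as well as to a cycle.

**Lemma 3.2.** *Let $Q_1,\dots,Q_b$ be offers, where $b\ge0$, with distinct heads $y_1,\dots,y_b$, and suppose that $d(y_t,Q_t)\le1$ for every $t$. Raise the subsidy of every vertex $D$ by $\delta_Y(D)$. Then replace the packages $y_1,\dots,y_b$ by $Q_1,\dots,Q_b$. The resulting $n$ packages can be assigned to the agents so that each agent weakly prefers her own to all the others.*

*Proof.* By the triangle inequality,
$$\delta_Y(D)\le\delta_Y(j)+\ell(j,D)$$
for every arc $(j,D)$. So after the raise, each agent's current package is still a favorite of hers among all vertices. If equality holds for an arc, then $D$ is also a favorite of $\sigma(j)$.

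Let $P_t$ be a simple shortest path from $y_t$ to $Q_t$. Every vertex $D$ on $P_t$ has head $y_t$. Indeed, a label that beat $y_t$ at $D$ would also beat it at $Q_t$, by following the rest of $P_t$. The paths are therefore pairwise vertex-disjoint.

Moreover, $\delta_Y(D)=d(y_t,D)$ for every $D$ on $P_t$, because the path has length at most $1$. Hence equality holds for all arcs of $P_t$. Move each owner on each path to the next vertex, and leave all other agents in place. This vacates exactly $y_1,\dots,y_b$, assigns $Q_1,\dots,Q_b$, and gives every agent a favorite package. ∎

The second tool finds a cycle of offers that uses distinct goods. For a set $E$ of labels, write $w(E)=\sum_{j\in E}w_j$.

**Lemma 3.3 (DMS, Section 4.2 and Lemma 2).** *Let the labels have weights $w_j\ge1$ with sum $W$. Let $X$ be a nonempty set of labels, and let $G$ be a set of $k\ge1$ goods. Suppose that a ranking of $X$ is given for every pair $(x,g)\in X\times G$. One can find in polynomial time an integer $b\ge1$, distinct labels $x_1,\dots,x_b\in X$, and distinct goods $g_1,\dots,g_b\in G$ with the following properties.*

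*Put $x_{b+1}=x_1$. Let $E$ be the set of labels that, for some $t\in[b]$, precede $x_{t+1}$ in the ranking for $(x_t,g_t)$. Then $E$ contains none of $x_1,\dots,x_b$. If $k\ge|X|$, then $E=\emptyset$. If $k<|X|$, then $w(E)\le4bW/k$.*

Our algorithm takes an integer parameter $q$ with $1\le q<n$. We call the labels $1,\dots,q$ *frozen* and the remaining labels *active*.

**Algorithm 1**

1. Start with empty bundles, zero subsidies, arbitrary owners, and $w_j=1$ for all $j$.
2. While the pool contains $k>q$ goods, do the following.
   - (a) If every active label has subsidy less than $1$, add $1$ to all $n$ subsidies. Let $X$ be the set of active labels with subsidy at least $1$.
   - (b) Form the offers $Q_{x,g}$ for all $x\in X$ and all $g$ in the pool. For each pair $(x,g)$, rank the labels $y\in X$ lexicographically by $(d(y,Q_{x,g}),y)$.
   - (c) Obtain $x_1,\dots,x_b$, $g_1,\dots,g_b$ and $E$ from Lemma 3.3, and let $Y=X\setminus E$.
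   - (d) Apply Lemma 3.2 to the offers $Q_{x_t,g_t}$, giving the label $x_t$ to $Q_{x_t,g_t}$. Double $w_j$ for every $j\in E$.
3. Apply Lemma 2.2, placing the remaining goods in frozen bundles.

**Lemma 3.4.** *Algorithm 1 runs in polynomial time and returns an envy-free outcome. Every active label $j$ has subsidy less than $2+\log w_j$ just before Step 3, and less than $3+\log w_j$ afterwards. The final weights satisfy*
$$W\le2n\,(n/q)^4.$$
*If $q\ge\lfloor n/2\rfloor$, then all final weights equal $1$.*

*Proof.* We show that the loop maintains an envy-free state in which the frozen bundles are empty and $p_j<2+\log w_j$ for every active $j$. This holds initially. Step 2(a) preserves it and ensures that $X\neq\emptyset$.

Consider Step 2(d). All labels that precede $x_{t+1}$ in the ranking for $(x_t,g_t)$ belong to $E$, and $x_{t+1}\in Y$. Hence the head of $Q_{x_t,g_t}$ is $x_{t+1}$. Since $x_t\in Y$ as well, (1) shows that this head is within distance $1$ of the offer. Lemma 3.2 therefore applies.

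The packages removed are those labeled $x_1,\dots,x_b$, and the goods $g_t$ are distinct. So the new bundles are disjoint, and the frozen bundles remain empty. For an active label $j$, there are three cases.

- If $j\notin X$, its subsidy was less than $1$ and rises by at most $1$.
- If $j\in Y$, its subsidy does not rise. Either $j$ keeps its package and $\delta_Y(j)=0$, or its subsidy is first lowered by $1$ and then raised by at most $1$.
- If $j\in E$, its subsidy rises by at most $1$ and $\log w_j$ rises by exactly $1$.

The invariant is thus preserved. No bound is needed on the subsidies of the frozen labels.

Each iteration allocates at least one good, so there are at most $m$ iterations. When the loop ends, Lemma 2.2 applies and gives the claimed bound on the active subsidies.

It remains to bound the weights. Initially $W=n$, and iterations with $k\ge n$ leave $W$ unchanged. The last iteration at most doubles $W$. Any other iteration takes the pool size from $k$ to some $k-b>q$, and multiplies $W$ by at most
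$$1+\frac{4b}{k}\le\Bigl(1+\frac bk\Bigr)^4\le\Bigl(\frac{k}{k-b}\Bigr)^4.$$
Over those with $k<n$, these factors telescope to at most $(n/q)^4$. This gives $W\le2n(n/q)^4$.

Finally, if $q\ge\lfloor n/2\rfloor$, then every iteration has $k\ge q+1\ge n-q\ge|X|$. Hence $E$ is always empty. ∎

*Proof of Theorem 3.1.* For (i), suppose first that $\varepsilon n<2$. The algorithm of DMS (Theorem 1 in their paper) pays every agent at most $2+5\log n<7+5\log(1/\varepsilon)$, and we are done.

Otherwise, run Algorithm 1 with $q=\lfloor\varepsilon n/2\rfloor$, so that $q\ge\varepsilon n/4$. By Lemma 3.4, at most $q$ labels have weight at least $2(n/q)^5$. Apart from these and the $q$ frozen labels, every label has subsidy less than
$$3+\log\bigl(2(n/q)^5\bigr)=4+5\log(n/q)\le14+5\log(1/\varepsilon).$$
There are at most $2q\le\varepsilon n$ exceptions.

Part (ii) is trivial for $n=1$. For $n\ge2$, run Algorithm 1 with $q=\lfloor n/2\rfloor$. All weights remain $1$, so the $\lceil n/2\rceil$ active labels have subsidy less than $3$. ∎

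The single-good example from the introduction shows that, for $n\ge3$, the constant $3$ in part (ii) cannot be replaced by a number smaller than $1$. Taking $\varepsilon=1/\log n$ in part (i) shows that $O(\log\log n)$ dollars suffice for all but $n/\log n$ agents.

## 4 Few Goods

The bound in Theorem 3.1(i) grows as the exceptional fraction shrinks. When $m=o(n^2)$, we can keep it at three dollars while the fraction tends to zero. Instead of raising subsidies to shorten a long cycle of exchanges, we follow a path of exchanges and dissolve the last bundle that it vacates.

**Theorem 4.1.** *For agents with monotone valuations over $m$ goods, one can compute in polynomial time an envy-free outcome in which all but at most $\sqrt{2m}+1$ agents receive less than $3$.*

*Proof.* Let $q=\lfloor\sqrt{2m}\rfloor$. If $q+1\ge n$, any envy-free outcome will do, so assume that $q+1<n$.

Start as in Algorithm 1, with $q$ frozen labels and no weights. We maintain an envy-free state in which the frozen bundles are empty and all active subsidies are less than $2$. Let $p_0$ denote the common subsidy of the frozen labels. The owner of an active bundle does not envy an empty one, so $p_0<m+2$ throughout.

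While the pool contains $k>q$ goods, perform Step 2(a) and take $Y=X$. Form the offers $Q_{x,g}$ and one further offer $Q_0=(\emptyset,p_0)$. Whenever we apply Lemma 3.2 with this $Y$, the first two cases in the proof of Lemma 3.4 show that the active subsidies stay below $2$. The one exception will be the label that receives $Q_0$ in Case 3.

Let $y_0$ be the head of $Q_0$. List the pool as $g_1,\dots,g_k$, and for $t=1,\dots,k$, let $y_t$ be the head of $Q_{y_{t-1},g_t}$. By (1), each of these $k$ offers is within distance $1$ of its head. We distinguish three cases.

*Case 1: $d(y_0,Q_0)>1$.* Apply Lemma 3.2 with $b=0$. A path from $X$ to a frozen label can have its last arc redirected to $Q_0$ without changing its length. So every frozen label is at distance more than $1$ from $X$, and $p_0$ rises by $1$. Since $p_0$ never decreases, this case occurs at most $m+2$ times.

*Case 2: $d(y_0,Q_0)\le1$, and the sequence $y_0,\dots,y_k$ has a repetition.* Let $t$ be the first index such that $y_t=y_s$ for some $s<t$. Apply Lemma 3.2 to the offers
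$$Q_{y_s,g_{s+1}},\ \dots,\ Q_{y_{t-1},g_t}.$$
Their heads are distinct and are exactly the labels being enlarged. We obtain an envy-free state with a smaller pool, so this case occurs at most $m$ times.

*Case 3: $d(y_0,Q_0)\le1$, and $y_0,\dots,y_k$ are distinct.* We claim that some $t\in\{k-q,\dots,k\}$ satisfies
$$|B_{y_t}|+(k-t)\le q.\tag{2}$$
Otherwise, these $q+1$ disjoint bundles would together contain at least
$$\sum_{r=0}^{q}(q+1-r)=\frac{(q+1)(q+2)}2>m$$
goods, which is impossible.

Fix such a $t$, and apply Lemma 3.2 to the offers
$$Q_0,\ Q_{y_0,g_1},\ \dots,\ Q_{y_{t-1},g_t},$$
whose heads are $y_0,\dots,y_t$. For $s<t$, give the label $y_s$ to $Q_{y_s,g_{s+1}}$, and give the label $y_t$ to $Q_0$. The goods of the old bundle $B_{y_t}$ return to the pool. The new bundles are disjoint and the state is envy-free. By (2), the pool now has at most $q$ goods, so the loop ends.

After at most $2m+3$ iterations, we therefore reach an envy-free state with at least $q$ empty bundles and at most $q$ goods in the pool. All subsidies are less than $2$, except possibly those of the frozen labels and of one further label. Lemma 2.2 completes the proof. ∎

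## 5 Total Subsidy

So far we have ignored what the exceptional agents are paid, and it can be a lot. If every agent values every set $S$ at $|S|$, then an agent who holds at most one good must receive at least $m/n-1$. These payments are nevertheless controlled by the agents' utilities, because nobody envies a frozen bundle. Let
$$\omega=\frac1n\max_{(A_1,\dots,A_n)}\sum_{i\in[n]}v_i(A_i),$$
where the maximum is over all partitions of $M$.

**Theorem 5.1.** *For agents with monotone valuations, one can compute in polynomial time an envy-free outcome with total subsidy at most*
$$n\bigl(18+8\log(2+\omega)\bigr).$$

*Proof.* Run the algorithm of DMS, run Algorithm 1 for every $q$ with $1\le q\le n/2$, and return the cheapest outcome. This does not require knowing $\omega$.

If $n<2+\omega$, the algorithm of DMS spends at most $n(2+5\log n)$, which is within the bound. Otherwise, consider the run with $q=\lfloor n/(2+\omega)\rfloor$, and put $L=4\log(n/q)$. Since $q\ge n/(2(2+\omega))$, we have $L\le4+4\log(2+\omega)$.

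By Lemma 3.4 and the concavity of the logarithm,
$$\sum_{j\in[n]}\log w_j\le n\log(W/n)\le n(1+L).$$
The active subsidies therefore sum to some $P\le n(3+L)$ just before Step 3, and to at most $n(4+L)$ afterwards.

Let $p_0$ be the subsidy of the frozen labels just before Step 3. At that time, $p_0\le v_{\sigma(j)}(B_j)+p_j$ for every active $j$. Summing these inequalities and using monotonicity gives
$$(n-q)\,p_0\le n\omega+P.$$
Since $q\le n/2$, it follows that
$$q\,p_0\le2q\omega+P\le2n+n(3+L).$$
By Lemma 2.2, the frozen labels finally receive at most $q(p_0+2)\le n(6+L)$ in total. The total subsidy is thus at most
$$n(10+2L)\le n\bigl(18+8\log(2+\omega)\bigr).\qquad∎$$

In particular, if all values are at most $V$, a total of $O(n\log(2+V))$ suffices for any number of goods.

Large values cause no difficulty when they come from many copies of the same goods. We say that the goods *come in $T$ types* if $M$ is partitioned into $T$ given classes and every valuation depends only on the number of goods taken from each class.

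**Corollary 5.2.** *If the goods come in $T$ types, one can compute in polynomial time an envy-free outcome with total subsidy at most $n(18+8\log(2+T))$.*

*Proof.* For each type with $c$ copies, put $\lfloor c/n\rfloor$ copies in every bundle. Let $Z$ be one of the resulting identical bundles, and let $M'$ be the set of remaining goods. Then $|M'|<nT$.

The valuations $v'_i(S)=v_i(Z\cup S)-v_i(Z)$ on $M'$ are monotone with marginals at most $1$. Their optimal welfare is at most $|M'|$, so $\omega<T$ in this instance. Apply Theorem 5.1 to it, and add the identical bundles back. This changes agent $i$'s utility for every package by the same amount $v_i(Z)$, so the outcome remains envy-free. ∎

## 6 Conclusion

We showed that, for monotone valuations, a subsidy independent of $n$ and $m$ suffices for any fixed fraction of the agents below one, with all goods allocated and no envy remaining. The same method gives a total subsidy that is logarithmic in the optimal welfare per agent.

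Whether a constant suffices for every agent remains open, as does the weaker question of whether the total subsidy can always be $O(n)$. By Theorem 5.1, instances that require a total of $\Omega(n\log n)$ would need $\omega=n^{\Omega(1)}$.

The proof of Lemma 2.2 requires only a set of bundles such that each of their owners likes all of them nearly as much as her own. Empty bundles provide such a set, but their owners must be compensated for holding nothing. Finding a large absorbing structure among bundles of full value would remove this cost. It would also be interesting to know whether Theorem 4.1 can be extended to give an absolute constant for all but $o(n)$ agents when $m$ is unrestricted.
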